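\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hb}{\mathcal H_b}
\newcommand{\M}{\mathcal M}
\newcommand{\zC}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Evaluations of every height]{Evaluations of every height on algebras of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homomorphisms on the algebra of entire functions of bounded type on a Banach space $X$ that are given by points of the even duals of $X$. If $X$ contains a complemented copy of $\ell_1$, each even dual beyond the second adds, in every fiber of the spectrum, at least $2^{\mathfrak c}$ homomorphisms that come from no lower dual. From the sixth dual on, new homomorphisms appear in every fiber under a much weaker hypothesis. We also show that for $X=F\oplus F'$ the fourth dual adds homomorphisms to every fiber if and only if $F''/F$ is not reflexive. This corrects a theorem of Carando, Dimant and Rodr\'{\i}guez, and follows from a criterion that applies beyond their class of spaces. Finally, we construct a non-symmetrically regular space for which nothing new appears after the sixth dual.
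\end{abstract}

\subjclass[2020]{46G20, 46J15, 46B10}
\maketitle

The spectrum $\M_b(X)$ of the algebra $\Hb(X)$ of entire functions of bounded type on a complex Banach space $X$ is the set of its nonzero continuous scalar homomorphisms. Since the work of Aron, Cole and Gamelin \cite{ACG}, it has been studied through the map $\pi:\M_b(X)\to X''$ that restricts a homomorphism to $X'$, and through the \emph{fibers} $\M_z=\pi^{-1}(z)$, $z\in X''$.

The most concrete homomorphisms come from the Aron--Berner extension $f\mapsto\tilde f$ from $\Hb(X)$ to $\Hb(X'')$ \cite{AB}. Write $X^{[n]}$ for the dual of order $2n$, so that $X^{[1]}=X''$ and $X^{[2]}$ is the fourth dual. Extending $n$ times gives $f^{[n]}\in\Hb(X^{[n]})$, and each $u\in X^{[n]}$ defines an \emph{evaluation}
\[
\delta_u\in\M_b(X),\qquad \delta_u(f)=f^{[n]}(u).
\]
Different points may define the same homomorphism. The \emph{height} of an evaluation $\varphi$ is the least $n\ge1$ such that $\varphi=\delta_u$ for some $u\in X^{[n]}$. The only evaluation of height $1$ in $\M_z$ is $\delta_z$. We ask which other heights occur in each fiber.

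Aron, Galindo, Garc\'{\i}a and Maestre \cite[Theorem 1.3]{AGGM} proved that height $2$ occurs in some fiber exactly when $X$ is not symmetrically regular. The closest work to ours is that of Carando, Dimant and Rodr\'{\i}guez \cite{CDR}, which we quote in its version of June 2022. Their main result \cite[Theorem 1.1]{CDR} asserts that height $2$ occurs in every fiber if $X$ has a quotient isomorphic to $F\oplus F'$ with $F$ non-reflexive. Their examples are the spaces with a complemented copy of $\ell_1$, and $J\oplus J'$, where $J$ is James' space. For an arbitrary non-symmetrically regular space they find in each fiber an evaluation of height $2$ or $3$, without deciding which \cite[Proposition 1.3]{CDR}. To our knowledge, no evaluation had been shown to have height greater than $2$.

Section \ref{sec:fourth} deals with height $2$. We show that it occurs in every fiber as soon as a certain alternating form on $X''$ is not weakly compact. For $X=F\oplus F'$ this condition is also necessary, and it means that $F''/F$ is not reflexive. Hence \cite[Theorem 1.1]{CDR} holds for precisely these $F$. In particular it is false for $J\oplus J'$, and the sixth dual cannot be replaced by the fourth in \cite[Proposition 1.3]{CDR}.

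Section \ref{sec:all} contains our main result. For a class of spaces that includes both of the above examples, \emph{every} height $n\ge3$ occurs in \emph{every} fiber. If $X$ has a complemented copy of $\ell_1$, then for each $n\ge2$ every fiber contains an analytic copy of $\ell_\infty'$ made of evaluations of height exactly $n$. We also obtain all heights in all fibers for a space with no quotient $F\oplus F'$, $F$ infinite dimensional. No non-symmetrically regular space outside their class was known to the authors of \cite{CDR}.

In Section \ref{sec:stop} we show that the main result needs some hypothesis beyond the lack of symmetric regularity. We construct a space $F\oplus F'$ whose evaluations can all be listed, and whose largest height is $3$.

\subsection*{Definitions and notation}

Operators, multilinear forms and polynomials are assumed continuous, and \cite{Din} is a general reference. Each space is regarded as a subspace of its bidual through the canonical embedding $i_X:X\to X''$. Thus $X^{[n]}\subseteq X^{[n+1]}$, and $f^{[n+1]}$ extends $f^{[n]}$. The transpose of order $2n$ of an operator $S$ is denoted by $S^{[n]}$. Note that $i_X^{[n]}:X^{[n]}\to X^{[n+1]}$ is in general not the inclusion. For $u\in X^{[n]}$ we put $\pi(u)=\pi(\delta_u)$. This defines a linear projection of $X^{[n]}$ onto $X''$, and $\pi S^{[n]}=S''\pi$.

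The extension of an $m$-linear form $A$ on $X$ is
\[
\widetilde A(z_1,\dots,z_m)=\lim_{\alpha_1}\cdots\lim_{\alpha_m}A(x_{\alpha_1},\dots,x_{\alpha_m}),
\]
where $x_{\alpha_i}\to z_i$ in the weak-star topology \cite{Are}. It is $w^*$-continuous in the first variable. If $A$ is symmetric, an entry of $\widetilde A$ that lies in $X$ can be moved to any position, and the polynomial $P(x)=A(x,\dots,x)$ has extension $\widetilde P(z)=\widetilde A(z,\dots,z)$. Writing $\tau_xf=f(x+\cdot)$, we have
\begin{equation}\label{eq:natural}
(f\circ S)^{[n]}=f^{[n]}\circ S^{[n]},\qquad (\tau_xf)^{[n]}=\tau_xf^{[n]}\quad(x\in X).
\end{equation}

A bilinear form on a space $Y$ is \emph{weakly compact} if the associated operator $Y\to Y'$ is. By Grothendieck's criterion \cite{Gro}, this holds if and only if the two iterated limits of the form along a pair of bounded nets agree whenever both exist. To a symmetric bilinear form $B$ on $X$ we attach the alternating form
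\[
\omega_B(y,z)=\widetilde B(y,z)-\widetilde B(z,y)\qquad(y,z\in X''),
\]
and we set
\[
Z(X)=\{z\in X'':\ \omega_B(z,\cdot)=0\text{ for every symmetric }B\}.
\]
This is a closed subspace containing $X$. The space $X$ is \emph{symmetrically regular} if every symmetric $B$ is weakly compact, that is, if $Z(X)=X''$.

The convolution of \cite[Section 6]{ACG} is $\varphi*\psi(f)=\varphi(x\mapsto\psi(\tau_xf))$. For $z\in X''$ define an operator $T_z$ on $\Hb(X)$ by $T_zf(x)=\tilde f(x+z)$. Then $\varphi*\delta_z=\varphi\circ T_z$, so
\[
\delta_{z_1}*\dots*\delta_{z_n}(f)=(T_{z_1}\cdots T_{z_n}f)(0).
\]
This homomorphism lies in the fiber over $z_1+\dots+z_n$. Polynomials are dense in $\Hb(X)$, so it suffices to compute with them. Following an idea of \cite{AB,Zal}, put $D_zP(x)=z(dP(x))$. If $P(x)=A(x,\dots,x)$ with $A$ symmetric and $m$-linear, induction on $k\le m$ gives
\begin{equation}\label{eq:D}
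D_{z_1}\cdots D_{z_k}P(x)=\frac{m!}{(m-k)!}\,\widetilde A(x,\dots,x,z_1,\dots,z_k).
\end{equation}
Hence $T_z=\exp D_z$ on polynomials, and $T_{-z}$ is the inverse of $T_z$. Since $A(x,\dots,x,\cdot,\cdot)$ is a symmetric bilinear form, \eqref{eq:D} also shows that $D_z$ commutes with every $D_y$ when $z\in Z(X)$. Therefore
\begin{equation}\label{eq:central}
T_yT_z=T_zT_y=T_{y+z}\qquad(y\in X'',\ z\in Z(X));
\end{equation}
compare \cite[Theorem 6.11]{ACG}. Finally, for $P(x)=B(x,x)$ with $B$ symmetric, \eqref{eq:D} yields
\begin{equation}\label{eq:quadratic}
\delta_{z_1}*\dots*\delta_{z_n}(P)=\widetilde P(z_1+\dots+z_n)+\sum_{i<j}\omega_B(z_i,z_j).
\end{equation}

\section{Evaluations in the fourth dual}\label{sec:fourth}

The main result of this section shows that the set of points whose fiber misses height $2$ is either empty or equal to $Z(X)$, and gives a condition for each case.

\begin{thm}\label{thm:fourth}
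Let $X$ be a non-symmetrically regular Banach space.
\begin{enumerate}
\item[(a)] If $z\notin Z(X)$, then $\M_z$ contains an evaluation of height $2$.
\item[(b)] Either all the fibers over $Z(X)$ contain an evaluation of height $2$, or none does. In the second case they all contain an evaluation of height $3$.
\item[(c)] If some $\omega_B$ is not weakly compact, the first case holds. Thus every fiber contains an evaluation of height $2$.
\item[(d)] If $X''/X$ is reflexive, the second case holds.
\end{enumerate}
\end{thm}

Part (a) is implicit in the proof of \cite[Theorem 1.3]{AGGM}, as amended in \cite{CDR}, and part (b) refines \cite[Proposition 1.3 and Lemma 1.4]{CDR}. The essential new points are (c) and (d). We do not know whether the condition in (c) is necessary in general, but it is necessary for the spaces $F\oplus F'$.

\begin{cor}\label{cor:FF}
Let $F$ be a non-reflexive Banach space.
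\begin{enumerate}
\item[(a)] If $F''/F$ is not reflexive and $X$ has a quotient isomorphic to $F\oplus F'$, then some $\omega_B$ is not weakly compact, and every fiber of $\M_b(X)$ contains an evaluation of height $2$.
\item[(b)] If $F''/F$ is reflexive and $X=F\oplus F'$, then $\M_z$ contains an evaluation of height $2$ if and only if $z\notin X$.
\end{enumerate}
\end{cor}

\begin{rem}
For $F=J$, part (b) contradicts \cite[Theorem 1.1]{CDR}. The gap is in the last step of \cite[Example 1.6]{CDR}. An element of the fifth dual of $F$ is shown there to lie outside $F'$, and it is inferred that it does not vanish on $(F')^\perp\subseteq F^{[2]}$. But the annihilator of $(F')^\perp$ is $i_{F'}''(F''')$, which is larger than $F'$. The result on spaces with a complemented copy of $\ell_1$ \cite[Corollary 1.2]{CDR} is true: it follows from part (a) with $F=c_0$.
\end{rem}

We need two lemmas. The first one relates higher duals to convolution and is used throughout the paper.

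\begin{lem}\label{lem:words}
Let $X$ be a Banach space and $n\ge1$. There is a linear map $U_n:(X'')^n\to X^{[n]}$ such that $U_n(0,\dots,0,z)=z$ and
\[
\delta_{z_1}*\dots*\delta_{z_n}=\delta_{U_n(z_1,\dots,z_n)}.
\]
If $X''/X$ is reflexive, then $U_n$ is onto.
\end{lem}

\begin{proof}
We have $T_zf=(\tau_z\tilde f)\circ i_X$. By \eqref{eq:natural},
\[
\delta_u*\delta_z(f)=(T_zf)^{[n]}(u)=f^{[n+1]}\big(i_X^{[n]}u+z\big)\qquad(u\in X^{[n]}).
\]
So we may take $U_1=\mathrm{id}$ and
\[
U_{n+1}(z_1,\dots,z_{n+1})=i_X^{[n]}U_n(z_1,\dots,z_n)+z_{n+1}.
\]
Let $q:X''\to X''/X$ be the quotient map. Transposition preserves short exact sequences, so the kernel of $q^{[n]}:X^{[n+1]}\to(X''/X)^{[n]}$ is $i_X^{[n]}(X^{[n]})$. If $X''/X$ is reflexive, then $q^{[n]}$ already maps $X''$ onto $(X''/X)^{[n]}=X''/X$. Hence $X^{[n+1]}=i_X^{[n]}(X^{[n]})+X''$, and surjectivity follows by induction.
\end{proof}

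\begin{lem}\label{lem:omega}
Let $B$ be a symmetric bilinear form on $X$ and $P(x)=B(x,x)$. Then $P^{[2]}$ vanishes on $\ker\pi\subseteq X^{[2]}$ if and only if $\omega_B$ is weakly compact.
\end{lem}

\begin{proof}
Write $\omega=\omega_B$. The symmetric form associated to $\widetilde P$ is
\[
(y,z)\mapsto\widetilde B(z,y)+\tfrac12\,\omega(y,z).
\]
Let $w\in\ker\pi$, and let $(z_\alpha)$ be a bounded net in $X''$ converging to $w$ in $\sigma(X^{[2]},X''')$. Then $z_\alpha\to0$ in $\sigma(X'',X')$, so $\lim_\beta\widetilde B(z_\beta,z_\alpha)=0$ for each $\alpha$. It follows that
\[
P^{[2]}(w)=\tfrac12\,\widetilde\omega(w,w).
\]
The form $\omega$ vanishes when one entry is in $X$. Hence $\widetilde\omega$ vanishes when one entry is in $i_X''(X'')$, the $w^*$-closure of $X$ in $X^{[2]}$. As $\pi i_X''=\mathrm{id}$, we also have $X^{[2]}=\ker\pi\oplus i_X''(X'')$. Thus $P^{[2]}$ vanishes on $\ker\pi$ if and only if $\widetilde\omega(u,u)=0$ for all $u\in X^{[2]}$, that is, if and only if
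\[
\widetilde\omega(u,v)=-\widetilde\omega(v,u)\qquad(u,v\in X^{[2]}).
\]
Since $\omega$ is alternating, the two sides are the two iterated limits of $\omega(y_\alpha,z_\beta)$ as $y_\alpha\to u$ and $z_\beta\to v$. Grothendieck's criterion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourth}]
(a) Choose $B$ and $y$ with $\omega_B(y,z)\ne0$. By \eqref{eq:quadratic}, the homomorphism $\delta_y*\delta_{z-y}\in\M_z$ differs from $\delta_z$. By Lemma \ref{lem:words} it has height $2$.

(b) Let $z\in Z(X)$. By \eqref{eq:central}, $\tilde f(y+z)=\widetilde{T_zf}(y)$ for all $y\in X''$. Extending both sides once more gives $\delta_{z+w}=\delta_w\circ T_z$ for all $w\in X^{[2]}$. Since $T_z$ is invertible, $\delta_{z+w}=\delta_z$ if and only if $\delta_w=\delta_0$. Letting $w$ range over $\ker\pi$, we see that $\M_z$ contains an evaluation of height $2$ if and only if $\M_0$ does.

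Now choose $B,y_1,y_2$ with $\omega_B(y_1,y_2)\ne0$. The evaluation
\[
\delta_{y_1}*\delta_{y_2}*\delta_{z-y_1-y_2}\in\M_z
\]
has height at most $3$. By \eqref{eq:quadratic}, its value at $P(x)=B(x,x)$ is $\widetilde P(z)+\omega_B(y_1,y_2)$, so it is not $\delta_z$. In the second case its height must be $3$.

(c) Lemma \ref{lem:omega} gives $w\in\ker\pi$ with $\delta_w\ne\delta_0$.

(d) By Lemma \ref{lem:words}, an evaluation in $\M_0$ at a point of $X^{[2]}$ has the form $\delta_{-y}*\delta_y$. This equals $\delta_0$, because $T_{-y}T_y$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FF}]
On $E=F\oplus F'$ consider, as in \cite{CDR}, the form $B((x,\phi),(y,\psi))=\phi(y)+\psi(x)$. Let $\rho=\mathrm{id}-i_{F'}i_F'$ be the canonical projection of $F'''$ onto $F^\perp=(F''/F)'$. Taking iterated limits gives
\begin{align*}
\widetilde B((x'',x'''),(y'',y'''))&=x'''(y'')+x''(i_F'y'''),\\
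\omega_B((x'',x'''),(y'',y'''))&=(\rho x''')(y'')-(\rho y''')(x'').
\end{align*}
In particular $Z(E)=E$, which is also proved in \cite[Theorem 2.2]{CDR}.

(a) The operator associated to $\omega_B$ maps $(0,\lambda)$ to $(\lambda,0)$ for every $\lambda$ in the non-reflexive space $F^\perp$. So $\omega_B$ is not weakly compact. If $Q:X\to E$ is onto and $B_1=B(Q\,\cdot,Q\,\cdot)$, then $\omega_{B_1}=\omega_B(Q''\cdot,Q''\cdot)$. Bounded nets in $E''$ lift through $Q''$ to bounded nets in $X''$, so $\omega_{B_1}$ is not weakly compact either. Apply Theorem \ref{thm:fourth}(c).

(b) Here $X''/X\cong(F''/F)\oplus F^\perp$ is reflexive. Apply parts (a) and (d) of Theorem \ref{thm:fourth}.
\end{proof}

\section{Evaluations of every height}\label{sec:all}

To bound heights from below, we map $X$ into a space whose evaluations can be computed. For $1<p<\infty$, the $p$-variation of a sequence $x=(x_k)$ in a normed space is
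\[
\sup_{k_0<\dots<k_r}\Big(\sum_{i=1}^r\|x_{k_i}-x_{k_{i-1}}\|^p\Big)^{1/p}.
\]
The James space $J_p$ consists of the scalar null sequences of finite $p$-variation, with this quantity as norm; $J=J_2$ is the space of \cite{Jam}. We use the following classical facts. The unit vectors $(e_k)$ form a shrinking basis of $J_p$, with coordinate functionals $(e_k')$. The bidual is $J_p\oplus\zC\one$, where the constant sequence $\one$ is the $w^*$-limit of $s_k=e_1+\dots+e_k$. Coordinatewise multiplication is continuous on $J_p''$.

Put $E_p=J_p\oplus J_p'$. The sequence $(e_k')$ converges to $0$ on $J_p$ and to $1$ at $\one$. Hence
\[
E_p''=E_p\oplus\operatorname{span}\{\xi,\eta\},\qquad
\xi=w^*\text{-}\lim_k\,(s_k,0),\quad \eta=w^*\text{-}\lim_k\,(0,e_k').
\]

\begin{thm}\label{thm:all}
Suppose that, for some $1<p<\infty$, there is an operator $S:X\to E_p$ with $S''(X'')+E_p=E_p''$. Then for every $n\ge3$ and every $z\in X''$, the fiber $\M_z$ contains an evaluation of height exactly $n$.

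More precisely, for each $n\ge3$ there is $w\in X^{[n]}$ with $\pi(w)=0$ such that, for every $z\in X''$, the evaluation $\delta_{z+tw}$ has height $n$ for all but finitely many $t\in\zC$.
\end{thm}

The new points can thus be taken arbitrarily close to $z$. The hypothesis holds whenever $X$ has a quotient isomorphic to $E_p$. Together with Corollary \ref{cor:FF}, the theorem determines all the heights for $X=J\oplus J'$: the fiber $\M_z$ contains every height if $z\notin X$, and every height except $2$ if $z\in X$. In the presence of $\ell_1$ there is no exception, and each height occurs many times.

\begin{cor}\label{cor:l1}
Suppose that $X$ contains a complemented copy of $\ell_1$, and let $z\in X''$ and $n\ge2$. Then $X^{[n]}$ contains a translate of a subspace isomorphic to $\ell_\infty'$ whose points define pairwise distinct evaluations, all in $\M_z$ and all of height exactly $n$.
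\end{cor}

In particular, each fiber contains at least $2^{\mathfrak c}$ evaluations of each height $n\ge2$. If $X$ is separable, this is the cardinality of the whole spectrum, since $\Hb(X)$ has cardinality $\mathfrak c$.

The proof of the theorem rests on the next lemma. It says that a convolution of evaluations on $E_p$ computes line integrals along a polygonal path in $\zC^2$. The correspondence between products of exponentials and paths goes back to Chen \cite{Che}. We will bound the height by counting the corners of the path.

For a polynomial $G$ in one variable, define a polynomial on $E_p$ by
\[
f_G(x,\phi)=\langle G'(x),\phi\rangle,\qquad\text{where } G'(x)=(G'(x_k))_k\in J_p''.
\]
Let $G[c,d]=(G(d)-G(c))/(d-c)$ for $c\ne d$, and $G[c,c]=G'(c)$.

\begin{lem}\label{lem:path}
Let $v_k=a_k\xi+b_k\eta$ for $1\le k\le n$. Put $c_0=0$ and $c_k=a_1+\dots+a_k$. Then
\[
\delta_{v_n}*\dots*\delta_{v_1}(f_G)=\sum_{k=1}^n b_k\,G[c_{k-1},c_k].
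\]
\end{lem}

\begin{proof}
For $y\in J_p''$, the products $ys_k$ are $w^*$-convergent to $y$. Therefore
\begin{align*}
D_\xi f_G(x,\phi)&=\lim_k\langle G''(x)s_k,\phi\rangle=f_{G'}(x,\phi),\\
D_\eta f_G(x,\phi)&=\lim_kG'(x_k)=G'(0).
\end{align*}
For $v=a\xi+b\eta$ and $j\ge1$ this gives $D_v^jf_G=a^jf_{G^{(j)}}+ba^{j-1}G^{(j)}(0)$. By Taylor's formula,
\[
T_vf_G=f_{G(a+\cdot)}+b\,G[0,a].
\]
Apply this to $v_1,\dots,v_n$ in turn and evaluate at the origin, where every $f_G$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose $y_1,\dots,y_{n-1}\in X''$ with
\[
S''y_k\in\xi+(2k-1)\eta+E_p,
\]
and put $y_n=-(y_1+\dots+y_{n-1})$. Let $w=U_n(y_n,\dots,y_1)$. By Lemma \ref{lem:words}, $\pi(w)=0$ and
\[
\varphi_t:=\delta_{z+tw}=\delta_{ty_n}*\dots*\delta_{ty_2}*\delta_{z+ty_1}.
\]
Write $S''z=e+a\xi+b\eta$ with $e\in E_p$. By \eqref{eq:natural}, $T_y(f\circ S)=(T_{S''y}f)\circ S$. By \eqref{eq:central}, the components in $E_p$ can be collected in one factor. Thus, for $f\in\Hb(E_p)$,
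\[
\varphi_t(f\circ S)=\delta_{v_n}*\dots*\delta_{v_1}(T_ef),
\]
where
\begin{align*}
v_1&=(a+t)\xi+(b+t)\eta,\\
v_k&=t\big(\xi+(2k-1)\eta\big)\qquad(2\le k\le n-1),\\
v_n&=-t(n-1)\big(\xi+(n-1)\eta\big).
\end{align*}

In the notation of Lemma \ref{lem:path}, we have $c_k=a+kt$ for $1\le k\le n-1$, and $c_n=a$. Discard the finitely many $t$ for which $t=0$, or $b+t=3(a+t)$, or $a+kt=0$ for some $1\le k\le n-1$. Then $c_1,\dots,c_{n-1}$ are distinct and lie outside $\{0,a\}$. The slopes $m_k=b_k/a_k$ are
\[
m_1=\frac{b+t}{a+t}\ne3,\qquad m_k=2k-1\quad(2\le k\le n-1),\qquad m_n=n-1.
\]
Since $n\ge3$, consecutive slopes are different.

Suppose that $\varphi_t=\delta_u$ for some $u\in X^{[n-1]}$. Then $f\mapsto\varphi_t(f\circ S)$ is the evaluation at $S^{[n-1]}u$. As $E_p''/E_p$ is finite dimensional, Lemma \ref{lem:words} and \eqref{eq:central} give $\hat e\in E_p$ and $\hat v_1,\dots,\hat v_{n-1}\in\operatorname{span}\{\xi,\eta\}$ such that
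\[
\varphi_t(f\circ S)=\delta_{\hat v_{n-1}}*\dots*\delta_{\hat v_1}(T_{\hat e}f)\qquad(f\in\Hb(E_p)).
\]
Taking $f$ linear shows that $\hat e=e$ and $\sum\hat v_j=a\xi+b\eta$. Since $T_e$ is onto,
\begin{equation}\label{eq:twopaths}
\delta_{v_n}*\dots*\delta_{v_1}=\delta_{\hat v_{n-1}}*\dots*\delta_{\hat v_1}.
\end{equation}

Let $\hat c_0=0,\hat c_1,\dots,\hat c_{n-1}=a$ be the numbers attached to the $\hat v_j$ in Lemma \ref{lem:path}. At most $n-2$ of them lie outside $\{0,a\}$. So some $c_k$ with $1\le k\le n-1$ differs from all the $\hat c_j$. Choose a polynomial $G$ with $G(c_k)=1$ such that $G$ and $G'$ vanish at every $\hat c_j$ and at every $c_j$ with $j\ne k$. By Lemma \ref{lem:path}, the right side of \eqref{eq:twopaths} vanishes at $f_G$, while the left side takes the value $m_k-m_{k+1}\ne0$. This contradiction shows that $\varphi_t$ has height $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:l1}]
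Every separable Banach space is a quotient of $X$; in particular, so are $c_0\oplus\ell_1$ and $E_2$. By Corollary \ref{cor:FF}(a) and Theorem \ref{thm:all}, every fiber of $\M_b(X)$ contains an evaluation of height $n$.

Since $X\cong X\oplus\ell_1\oplus\ell_1(\ell_1)$, we may work in the latter space, over a point $z=(z_1,z_2,z_3)$. Choose $u_1\in X^{[n]}$ such that $\pi(u_1)=z_1$ and $\delta_{u_1}$ has height $n$. Corollary \ref{cor:FF}(a) and Lemma \ref{lem:omega} give a $2$-homogeneous polynomial $P$ on $\ell_1$ and $w\in\ell_1^{[2]}$ with $\pi(w)=0$ and $P^{[2]}(w)\ne0$. Let $C$ be the symmetric form associated to $P^{[n]}$. As $C(w,w)\ne0$, there is $u_2\in\{z_2,z_2+w\}$ with $C(u_2,w)\ne0$.

For $a\in\ell_\infty$ define $S_a:\ell_1(\ell_1)\to\ell_1$ by $S_a((x_k)_k)=\sum_ka_kx_k$. For $\mu\in\ell_\infty'$ define $V_\mu:\ell_1''\to\ell_1(\ell_1)''=\ell_\infty(\ell_\infty)'$ by
\[
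\langle V_\mu y,(\phi_k)_k\rangle=\mu\big((y(\phi_k))_k\big).
\]
Then $S_a''V_\mu=\mu(a)\,\mathrm{id}$. The formula $L\mu=V_\mu''w-\pi(V_\mu''w)$ defines a bounded operator $L:\ell_\infty'\to\ell_1(\ell_1)^{[2]}$ with $\pi L=0$, and
\[
S_a^{[2]}L\mu=\mu(a)w-\pi(\mu(a)w)=\mu(a)w.
\]
Since $\|S_a\|\le\|a\|$, we get $\|L\mu\|\ge\|\mu\|\|w\|$. So $L$ is an isomorphic embedding.

Put $u(\mu)=(u_1,u_2,z_3+L\mu)$. The evaluation $\delta_{u(\mu)}$ lies in $\M_z$. It has height $n$, because a representation in a lower dual would project, by \eqref{eq:natural}, to one of $\delta_{u_1}$. Its value at the polynomial $P(x_2+S_ax_3)-P(x_2-S_ax_3)$ is
\[
4C(u_2,S_a''z_3)+4\mu(a)\,C(u_2,w).
\]
As $a$ is arbitrary, $\delta_{u(\mu)}$ determines $\mu$.
\end{proof}

We close the section by showing that Theorems \ref{thm:fourth}(c) and \ref{thm:all} apply outside the class considered in \cite{CDR}. The space below is a $p$-version of Bellenot's $J$-sum \cite{Bel}. We use Young's inequality \cite{You}, whose proof is the same for vector-valued sequences (see \cite[Chapter 1]{LCL}). It states that if $\beta$ is a bilinear form, $1/p+1/q>1$ and $x_0=0$, then
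\[
\Big|\sum_{k=0}^N\beta(x_k,y_{k+1}-y_k)\Big|\le C_{p,q}\,\|\beta\|\,\|x\|_{q\text{-var}}\,\|y\|_{p\text{-var}}.
\]

\begin{exa}
There is a separable Banach space $X$ such that every fiber of $\M_b(X)$ contains evaluations of every height, although no quotient of $X$ is isomorphic to $F\oplus F'$ with $F$ infinite dimensional.
\end{exa}

\begin{proof}
Fix $1<p<2$. Let $H=c_0\oplus\ell_1$, with the form $\beta((a,b),(c,d))=\sum_ia_id_i$. Let $H_k$ be the span of the first $k$ unit vectors of both summands, so that $H_0=\{0\}$. Define $X$ as the completion, in the $p$-variation norm, of the finitely supported sequences $(x_k)_{k\ge0}$ with $x_k\in H_k$.

For $m\ge1$ and $g\in H_m$, let $g_{[m,r]}\in X$ be equal to $g$ on $[m,r]$ and to $0$ elsewhere. Let $z_{g,m}\in X''$ be its $w^*$-limit as $r\to\infty$ along a fixed free ultrafilter. Then $\|z_{g,m}\|\le2\|g\|$, and increasing $m$ changes $z_{g,m}$ by an element of $X$.

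\emph{All heights occur.} By Young's inequality,
\[
B(x,y)=\sum_k\big(\beta(x_k,y_{k+1}-y_k)+\beta(y_k,x_{k+1}-x_k)\big)
\]
defines a symmetric form on $X$. For $g,h\in H_m$ and $m\le r<r'$ we have $B(g_{[m,r]},h_{[m,r']})=-\beta(h,g)$. Since $\omega_B$ vanishes when one entry is in $X$, it follows that
\[
\omega_B(z_{g,m},z_{h,l})=\beta(g,h)-\beta(h,g)\qquad(g\in H_m,\ h\in H_l).
\]
For $g=(s_m,0)$ and $h=(0,e_l)$, this equals $1$ if $l\le m$ and $0$ otherwise. So $\omega_B$ is not weakly compact, and Theorem \ref{thm:fourth}(c) applies.

Next let $a_k$ and $b_k$ be the first coordinates of the two components of $x_k$. Define $S:X\to E_2$ by $Sx=((a_k)_{k\ge1},\phi)$, where $\phi(y)=\sum_{k\ge1}y_k(b_k-b_{k+1})$. This operator is bounded, by Young's inequality with $q=2$. It maps $(e_1,0)_{[1,r]}$ to $(s_r,0)$ and $(0,e_1)_{[1,r]}$ to $(0,e_r')$. Hence $\xi,\eta\in S''(X'')$, and Theorem \ref{thm:all} applies.

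\emph{There is no quotient $F\oplus F'$.} Define finite rank operators $R_m:X\to X''$ by
\[
R_mx=(x_0,\dots,x_{m-1},0,\dots)+z_{x_m,m}.
\]
Thus $R_mx$ is a $w^*$-limit of truncations of the sequence $(x_{\min(k,m)})_k$. For $\psi\in X'$, let $\psi R_m\in X'$ be the functional $x\mapsto\langle R_mx,\psi\rangle$. We claim that
\begin{equation}\label{eq:R}
\lim_m\|\psi-\psi R_m\|=0,\qquad \sum_i\|(R_{m_i}-R_{m_{i-1}})x\|^p\le2\|x\|^p
\end{equation}
whenever $m_0<m_1<\cdots$.

An increment of a sum of disjointly supported vectors involves at most two of them. So a sum of $N$ disjointly supported unit vectors has norm at most $2N^{1/p}$. Consequently, the norm of $\psi$ on the vectors supported in $(m,\infty)$ tends to $0$. For finitely supported $x$, the vector $x-R_mx$ is a $w^*$-limit of such vectors of norm at most $3\|x\|$. This proves the first assertion. For $m<m'$, let $\nu$ be the $p$-variation of $x$ on $[m,m']$. The truncations of $(x_{\min(k,m')}-x_{\min(k,m)})_k$ have norm at most $2^{1/p}\nu$, so $\|(R_{m'}-R_m)x\|^p\le2\nu^p$. Summing over consecutive intervals proves the second assertion.

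Suppose now that $F\oplus F'$ is isomorphic to a quotient of $X$, with $F$ infinite dimensional. Then $F'$ and $F\subseteq F''$ both embed in $X'$. Take a bounded biorthogonal system in $F\times F'$, and let $(\psi_r^1)$ and $(\psi_r^2)$ be the images in $X'$ of its two sequences. Passing to a subsequence, assume that $(\psi^j_rR_m)_r$ converges in norm for each $m$ and $j=1,2$. By \eqref{eq:R}, we can choose inductively $r_1<r_2<\cdots$ and $m_0<m_1<\cdots$ such that $d_i^j=\psi^j_{r_{2i}}-\psi^j_{r_{2i-1}}$ satisfies
\[
\|d^j_iR_{m_{i-1}}\|\le2^{-i},\qquad\|d^j_i-d^j_iR_{m_i}\|\le2^{-i}\qquad(j=1,2).
\]
H\"older's inequality and \eqref{eq:R} give $\|\sum_{i\le N}d_i^j\|=O(N^{1-1/p})$. By biorthogonality, the corresponding elements of $F$ and $F'$ have pairing $2N$. Hence $2N=O(N^{2-2/p})$, which is impossible since $p<2$.
\end{proof}

\section{A space with nothing new beyond the sixth dual}\label{sec:stop}

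In Theorem \ref{thm:all}, the space $J_p$ cannot be replaced by an arbitrary non-reflexive space, even one of codimension one in its bidual. For the space in the next theorem, the heights provided by Theorem \ref{thm:fourth} are the only ones above $1$.

\begin{thm}\label{thm:stop}
There is a Banach space $F$ with $\dim F''/F=1$ such that $X=F\oplus F'$ has the following property. For each $z\in X''$, the evaluations in $\M_z$ at points of all the even duals form a family $\{\varphi_{z,t}:t\in\zC\}$ of distinct homomorphisms, with $\varphi_{z,0}=\delta_z$. For $t\ne0$, the height of $\varphi_{z,t}$ is $2$ if $z\notin X$, and $3$ if $z\in X$.
\end{thm}

We will arrange that the commutators of the operators $D_z$ commute with all of them. The construction combines the coding method of Maurey and Rosenthal \cite{MR} with the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}.

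Let $\Lambda=\{4^{j^2}:j\ge1\}$. The sums $\sum_{k}k^{-1/2}$ and $\sum_{k<l}(k/l)^{1/2}$, taken over $k,l\in\Lambda$, are finite. A \emph{block of weight} $k\in\Lambda$ is a set $I=\{n_1<\dots<n_{4k}\}$ of positive integers. To it we attach a vector in $c_{00}$ and a functional on $c_{00}$:
\[
y_I=\frac1{\sqrt k}\sum_{j=1}^k(s_{n_{4j-1}}-s_{n_{4j-3}}),\qquad
\phi_I=\frac1{\sqrt k}\sum_{j=1}^k(e'_{n_{4j-2}}-e'_{n_{4j}}).
\]
Fix an injection $\sigma$ from the finite sequences of blocks, including the empty one, into $\Lambda$. A sequence of successive blocks $I_1<\dots<I_N$ is \emph{special} if $N\le\min I_1$ and each $I_m$ has weight $\sigma(I_1,\dots,I_{m-1})$. Let $K$ consist of all the $s_n$, all the $y_I$, and the sums $\sum_my_{I_m}$ over special sequences. Let $K^*$ consist of all the $e_n'$, all the $\phi_I$, and the sums $\sum_m(-1)^m\phi_{I_m}$ over special sequences.

\begin{lem}\label{lem:F}
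There is a Banach space $F$ with $c_{00}\subseteq F\subseteq c_0$ such that $K$ is bounded in $F$, $K^*$ is bounded in $F'$, and $\dim F''/F=1$. Moreover, $(s_n)$ and $(e_n')$ are $w^*$-convergent to elements of $F''\setminus F$ and $F'''\setminus F'$, respectively.
\end{lem}

\begin{proof}
\emph{Step 1: $K^*$ is uniformly bounded on $K$.} We have $\phi_I(y_I)=1$. Let $I$ and $I'$ have weights $k$ and $l$. Then $\sqrt k\,y_I$ is the indicator of a union of $k$ intervals, and $\sqrt l\,\phi_{I'}$ has $2l$ nonzero coefficients, alternately $1$ and $-1$. So
\[
|\phi_{I'}(y_I)|\le\frac{\min(k,l)}{\sqrt{kl}},\qquad|\phi_{I'}(s_n)|\le l^{-1/2}.
\]
Also $|e_n'(y)|\le1$ for $y\in K$. The weights in a special sequence are distinct. By the choice of $\Lambda$, it only remains to bound the contribution of pairs of blocks of equal weight from two special sequences $(I_m)$ and $(I_m')$. By injectivity of $\sigma$, such blocks have the same index and the same predecessors. If $m_0$ is the largest such index, the contribution is
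\[
\sum_{m<m_0}(-1)^m+(-1)^{m_0}\phi_{I'_{m_0}}(y_{I_{m_0}}),
\]
which has modulus at most $2$.

\emph{Step 2: the coordinatewise closures of $K^*$ and $K$ are countable. They consist of finitely supported and of eventually constant sequences, respectively.} Write the elements of $K^*$ as $\sum c_ne_n'$ and those of $K$ as $y=\sum c_ns_n$, where $c_n=y_n-y_{n+1}$. We show that coordinatewise limits of these sequences $c$ are finitely supported. It suffices to treat the three types of elements separately, and the first type is trivial. For single blocks, either the weights are unbounded and the limit is $0$, or the supports have bounded size.

For special sequences, pass to a subsequence along which the unions $M_j$ of the blocks converge pointwise to a set $M$. The limit is supported in $M$. Suppose that $M$ is infinite. The number of blocks is eventually at most $\min M$, so we may assume it is constant. The size of a block is determined by its predecessors, so by induction on $m$ the $m$-th block of $M_j$ is eventually constant. Then $M_j$ is eventually constant and $M$ is finite, a contradiction.

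Countability follows, because all coordinates of elements of $K$ and $K^*$ lie in the countable compact set $\{0,\pm1\}\cup\{\pm k^{-1/2}:k\in\Lambda\}$.

\emph{Step 3: interpolation.} Let $Y$ be the completion of $c_{00}$ in the norm $\sup_{\phi\in K^*}|\phi(y)|$. The $w^*$-closure $\Omega$ of $K^*$ in $Y'$ is a countable compact set contained in the span of the $e_n'$. The space $Y$ embeds isometrically in $C(\Omega)$, and measures on $\Omega$ are atomic. So the span of the $e_n'$ is dense in $Y'$. Hence $Y''$ is a sequence space in which $w^*$-convergence of bounded nets is coordinatewise convergence, and $Y\subseteq c_0$.

By Step 1, $K$ is bounded in $Y$. Thus $\one=w^*\text{-}\lim s_n$ belongs to $Y''\setminus Y$. By Step 2, the $w^*$-closure of $K$ is a countable compact subset of the norm closed subspace $Y_1=Y\oplus\zC\one$. Let $W$ be the absolutely convex hull of $K$. Every point of $\overline W^{w^*}$ is the barycenter of a complex measure on that countable set, so $\overline W^{w^*}\subseteq Y_1$.

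Let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_Y$, where $B_Y$ is the closed unit ball. Let $F$ be the space of those $y\in Y$ for which the norm $(\sum_n\|y\|_n^2)^{1/2}$ is finite. By \cite[Lemma 1]{DFJP}, $F$ is a Banach space whose unit ball contains $W$, the inclusion $j:F\to Y$ is bounded, $j''$ is injective, and $(j'')^{-1}(Y)=F$. In particular, $K$ and $K^*$ are bounded in $F$ and $F'$. By Goldstine's theorem,
\[
j''(B_{F''})\subseteq2^n\overline W^{w^*}+2^{-n}B_{Y''}\qquad\text{for every }n,
\]
so $j''(F'')\subseteq Y_1$ and $\dim F''/F\le1$.

Every $w^*$-cluster point of $(s_n)$ in $F''$ is mapped by $j''$ to $\one$. Hence $(s_n)$ is $w^*$-convergent to some $s\notin F$, and $F''=F\oplus\zC s$. Finally, $(e_n')$ converges to $0$ on $F$ and to $1$ at $s$, so its $w^*$-limit exists and is not in $F'$.
\end{proof}

From now on $X=F\oplus F'$. As before, $X''=X\oplus\operatorname{span}\{\xi,\eta\}$, where $\xi$ and $\eta$ are the $w^*$-limits of $(s_n,0)$ and $(0,e_n')$. We regard $F$ and $F'$ as subspaces of $X$.

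\begin{lem}\label{lem:nilpotent}
The operator $\Delta=D_\eta D_\xi-D_\xi D_\eta$ on the polynomials on $X$ commutes with $D_z$ for every $z\in X''$.
\end{lem}

\begin{proof}
Since $X\subseteq Z(X)$, we may assume that $z=\xi$ or $z=\eta$. Put $x_n=s_n$ or $x_n=e_n'$ accordingly. By \eqref{eq:D}, it suffices to show that
\[
\gamma:=\widetilde A(z,\eta,\xi)-\widetilde A(z,\xi,\eta)-\widetilde A(\eta,\xi,z)+\widetilde A(\xi,\eta,z)
\]
vanishes for every symmetric trilinear form $A$ on $X$.

For a bilinear form $C$ on $F\times F'$ put
\[
\chi(C)=\lim_b\lim_aC(s_a,e_b')-\lim_a\lim_bC(s_a,e_b').
\]
Fix $y\in F$, $\phi\in F'$ and $k\in\Lambda$. For $I=\{n_1<\dots<n_{4k}\}$ we have
\begin{equation}\label{eq:block}
\lim_{n_1}\cdots\lim_{n_{4k}}C(y+y_I,\phi\pm\phi_I)=C(y,\phi)\pm\chi(C).
\end{equation}
Indeed, $C(y,\phi_I)$ and $C(y_I,\phi)$ tend to $0$ because $(s_n)$ and $(e_n')$ are weakly Cauchy. The limit of $C(s_{n_i},e'_{n_j})$, $i\ne j$, depends only on whether $i<j$ or $i>j$. Hence the limit of
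\[
C(s_{n_{4i-1}}-s_{n_{4i-3}},\,e'_{n_{4j-2}}-e'_{n_{4j}})
\]
is $\chi(C)$ if $i=j$, and $0$ otherwise. This proves \eqref{eq:block}.

Consider the forms $C_r=A(x_r,\cdot,\cdot)-\widetilde A(\cdot,\cdot,z)$ on $F\times F'$. As $r\to\infty$, they converge pointwise to $0$, while $\chi(C_r)\to\gamma$.

Fix $k\in\Lambda$ and $\varepsilon>0$. We choose positive even integers $r_1<\dots<r_{2k}$ and a special sequence $I_1<\dots<I_{2k}$ by induction. Write
\[
\Gamma_m=\sum_{i\le m}(-1)^iC_{r_i},\qquad y^m=\sum_{i\le m}y_{I_i},\qquad\phi^m=\sum_{i\le m}(-1)^i\phi_{I_i},
\]
all of which are zero for $m=0$. At step $m$, first take $r_m$ so large that
\[
|C_{r_m}(y^{m-1},\phi^{m-1})|<\varepsilon,\qquad|\chi(C_{r_m})-\gamma|<\varepsilon.
\]
Then use \eqref{eq:block} to find a block $I_m$ of weight $\sigma(I_1,\dots,I_{m-1})$, lying beyond $2k$ and beyond the previous blocks, such that
\[
|\Gamma_m(y^m,\phi^m)-\Gamma_m(y^{m-1},\phi^{m-1})-(-1)^m\chi(\Gamma_m)|<\varepsilon.
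\]
With these choices, $\Gamma_m(y^m,\phi^m)-\Gamma_{m-1}(y^{m-1},\phi^{m-1})$ is within $(m+2)\varepsilon$ of $\gamma$ if $m$ is odd, and of $0$ if $m$ is even. Taking $\varepsilon=(2k(2k+2))^{-1}$, we obtain
\[
|\Gamma_{2k}(y^{2k},\phi^{2k})-k\gamma|\le1.
\]

On the other hand, $\Gamma_{2k}=A(x,\cdot,\cdot)$ with $x=\sum_{i\le2k}(-1)^ix_{r_i}$. If $z=\xi$, then $x=\sqrt k\,y_I$ for the block $I=\bigcup_i\{r_i,r_i+1\}$. If $z=\eta$, then $x=-\sqrt k\,\phi_I$ for the block $I=\bigcup_i\{r_i-1,r_i\}$. Moreover, $y^{2k}\in K$ and $\phi^{2k}\in K^*$. Lemma \ref{lem:F} therefore gives $k|\gamma|\le1+c\sqrt k$, with $c$ independent of $k$. Letting $k\to\infty$ shows that $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stop}]
For $y,z\in X''$ we have $D_yD_z-D_zD_y=\theta(y,z)\Delta$, where $\theta$ is the alternating form on $X''$ that vanishes when one entry is in $X$ and satisfies $\theta(\eta,\xi)=1$. All these operators lower the degree, so their exponentials are finite sums on each polynomial. By Lemma \ref{lem:nilpotent}, the Baker--Campbell--Hausdorff formula reduces to
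\[
T_yT_z=T_{y+z}\exp\big(\tfrac12\theta(y,z)\Delta\big).
\]
For a polynomial $f$ put $\varphi_{z,t}(f)=(T_z\exp(t\Delta)f)(0)$. Then, on polynomials,
\[
\delta_{z_1}*\dots*\delta_{z_n}=\varphi_{z,t},\qquad\text{where }z=\sum_iz_i,\quad t=\frac12\sum_{i<j}\theta(z_i,z_j).
\]
By Lemma \ref{lem:words}, these products are exactly the evaluations at points of $X^{[n]}$.

Let $P(x,\phi)=\phi(x)$. By \eqref{eq:D} and the formula for $\omega_B$ in the proof of Corollary \ref{cor:FF}, $\Delta P$ is a nonzero constant. Since $\varphi_{z,t}(P)=\widetilde P(z)+t\Delta P$, different values of $t$ give different functionals.

For $n=2$ we have $t=\frac12\theta(z_1,z)$. This takes every complex value if $z\notin X$, and only the value $0$ if $z\in X$. For $n=3$ and $z\in X$ we have $t=\frac12\theta(z_1,z_2)$, which takes every complex value. Hence each $\varphi_{z,t}$ extends to an evaluation on $\Hb(X)$ of the stated height, and $\M_z$ contains no other evaluations.
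\end{proof}

\end{document}
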